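\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\ZP}{{\mathbb Z}_+}
\newcommand{\bbX}{{\mathbb X}}
\newcommand{\Exp}{{\mathbb E}}
\renewcommand{\Pr}{{\mathbb P}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{{\mathrm d}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\ltot}{\lambda_{\mathrm{tot}}}
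\newcommand{\tM}{{\widetilde M}}

\title{Peer-to-peer networks on the boundary of~the~stability~region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the Markov model of Zhu and Hajek for the distribution of a file of $K$ pieces among peers who meet at random. Zhu and Hajek determined the stability region of this model up to its boundary. We classify every point of the boundary as positive-recurrent, null-recurrent or transient; all three cases occur. We also determine which moments of the stationary population are finite, and obtain a diffusive limit law in the null case when the critical pieces have equal parameters. In particular, we settle a conjecture of Zhu and Hajek on the symmetric network in which peers arrive with one piece, at rate $\lambda$ per piece, and make contacts at rate $\mu$. This network is positive-recurrent if $\mu/\lambda<a_K$ and null-recurrent otherwise, for an explicit constant $a_K$ that is positive exactly when $K \geq 3$. The proofs treat a congested network as a Lamperti process modulated by an asymptotically Markov internal state, following an idea of Georgiou and Wade.
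\end{abstract}

\section{Introduction}

Stability theorems for stochastic networks usually say nothing about the boundary between the stable and unstable parameters. Sometimes, however, supply and demand balance automatically, and the most natural instance of a model lies on this boundary. This happens in peer-to-peer file distribution, where a file is cut into $K$ pieces and
\begin{itemize}
\item peers arrive holding some of the pieces, possibly none;
\item pieces are copied at random contacts between peers, and perhaps also from a permanent server, the \emph{seed};
\item a peer who has collected every piece leaves, either at once or after a delay.
\end{itemize}

Hajek and Zhu \cite{hz} identified the way in which such a network becomes congested. Almost all peers come to hold the same $K-1$ pieces, forming a \emph{one club}, and the remaining piece stays rare because anyone who obtains it soon leaves. For a general version of the model, Zhu and Hajek \cite{zh} computed the asymptotic growth rates of the $K$ possible clubs. They proved transience when one of these rates is positive, and positive-recurrence when all are negative. The purpose of this paper is to deal with the remaining case, in which the largest rate is zero.

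The main example is the symmetric \emph{flat network} of Massouli\'e and Vojnovi\'c \cite{mv}. There is no seed. For each piece, peers holding just that piece arrive at rate $\lambda$. Every peer, at rate $\mu$, contacts a uniformly chosen peer and passes on a piece chosen uniformly from those it holds and the other lacks, if there are any. Complete peers leave immediately. In this network all $K$ growth rates vanish, whatever the values of $\lambda$ and $\mu$. Zhu and Hajek showed that a limiting process with $\mu=\infty$ is null-recurrent. For finite $\mu$ they suggested that a large club behaves like a diffusion with a restoring drift inversely proportional to its size. This led them to conjecture \cite[Conjecture 17]{zh} that, for some $a_K>0$, the network is positive-recurrent when $\mu/\lambda<a_K$ and null-recurrent when $\mu/\lambda>a_K$. To our knowledge the conjecture has remained open.

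We prove it for every $K \geq 3$, with
\begin{equation}
\label{eq:aK}
a_K = \frac{2 \left( K^3 (h_K-2)+3K-2 \right)}{(K-1)(K+2)}, \qquad h_K := \sum_{j=1}^K \frac1j ,
\end{equation}
and we show that the network is null-recurrent at $\mu/\lambda=a_K$. Thus $a_3=1/2$, $a_4 = 46/27$, and $a_K \sim 2K\log K$ as $K \to \infty$. The same classification holds for $K=2$, but $a_2=0$, so the conjecture fails in that case. (For $K=1$ the network is always empty.)

Our starting point is the work of Georgiou and Wade \cite{gw} on Markov chains with two coordinates, a level and an internal state, neither of which is Markov by itself. If the internal state is nearly Markov at high levels, then recurrence is decided by Lamperti's criterion, with the increment moments averaged over the stationary law of the limiting internal chain. For us the level is the size of the club, and the internal state records the few peers outside it.

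\section{Model and main results}
\label{sec:model}

The model is that of \cite{zh}. Let $K \geq 1$ and $F:=\{1,\ldots,K\}$. The \emph{type} of a peer is the set of pieces that it holds. The parameters are arrival rates $\lambda_T \geq 0$ for $T \subseteq F$, with sum $\ltot>0$, a contact rate $\mu \in (0,\infty)$, a seed rate $U \geq 0$, and a departure rate $\gamma \in (0,\infty]$. If $\gamma<\infty$, the set $\cT$ of types consists of all subsets of $F$. If $\gamma=\infty$, it consists of the proper subsets.

A state is a vector $x = (x_T) \in \ZP^{\cT}$, with population $N=N(x):=\sum_T x_T$. Write $e_T$ for the unit vectors. When $\gamma=\infty$ we set $\lambda_F=0$, $x_F=0$ and $e_F=0$. The network is the continuous-time Markov chain $X = (X_t)$ with transitions
\begin{equation}
\label{eq:rates}
\begin{aligned}
x &\to x+e_T && \text{at rate } \lambda_T ;\\
x &\to x-e_T+e_{T\cup\{i\}} && \text{at rate } \frac{x_T}{N} \bigg( \frac{U}{K-|T|} + \mu \sum_{S \ni i} \frac{x_S}{|S \setminus T|} \bigg), \text{ for } i \notin T;\\
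x &\to x-e_F && \text{at rate } \gamma x_F, \text{ if } \gamma<\infty.
\end{aligned}
\end{equation}
In the second line, which applies when $x_T>0$, the seed or a peer of type $S$ contacts a uniformly chosen peer and uploads a uniformly chosen useful piece. The initial state is deterministic, and $N_t:=N(X_t)$.

For $\gamma \leq \mu$ the classification in \cite{zh} is exhaustive, so we take $\mu<\gamma$. Put $\theta:=\mu/\gamma \in [0,1)$, $\rho:=1/(1-\theta)$, and
\[
\Delta_k := \ltot - \rho \Big( U + \sum_{S \ni k} (K+1-|S|) \lambda_S \Big), \qquad k \in F .
\]
By Theorem 1 of \cite{zh}, the network is transient if $\max_k \Delta_k>0$ and positive-recurrent if $\max_k \Delta_k<0$. Our standing assumption is the following.
\begin{description}
\item[(B)] $\mu<\gamma$ and $\max_{k \in F} \Delta_k=0$.
\end{description}
We call piece $k$ \emph{critical} if $\Delta_k=0$, and write $F_k:=F \setminus \{k\}$ for the type of the club that lacks $k$. The chain need not be irreducible, but this causes no ambiguity.

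\begin{lemma}
\label{lem:class}
Suppose that {\rm (B)} holds, and let $x^* := \sum_{T : \lambda_T>0} e_T$. Then $x^*$ is accessible from every state, so the set $\bbX$ of states accessible from $x^*$ is the only closed communicating class. If $k$ is critical, then $x^*+m e_{F_k} \in \bbX$ for all $m \in \ZP$.
\end{lemma}
\begin{proof}
Since $\Delta_i \leq 0 < \ltot$, we have
\begin{equation}
\label{eq:enter}
U+\sum_{S \ni i} \lambda_S>0 \quad \text{for every } i \in F .
\end{equation}
From any state, let one peer arrive of each type $T$ with $\lambda_T>0$. By \eqref{eq:enter}, the original peers can collect their missing pieces from these newcomers or the seed, and leave. The result is $x^*$. Next,
\[ \Delta_k = \sum_{T \not\ni k} \lambda_T - \rho \Big( U + \sum_{S \ni k} (K-|S|+\theta) \lambda_S \Big) , \]
and the bracket is positive. So if $\Delta_k=0$ then peers without $k$ arrive at a positive rate. From $x^*$, let $m$ of them arrive and collect all their missing pieces except $k$.
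\end{proof}

We call $X$ transient, null-recurrent or positive-recurrent according to its behaviour on $\bbX$. All states outside $\bbX$ are transient.

To state the results we need the internal state. Fix a piece $k$. Peers whose type lies in $\cO_k := \cT \setminus \{F_k\}$ are \emph{outsiders}, and peers who have piece $k$ are \emph{holders}. Let
\[ \eta := (x_T)_{T \in \cO_k}, \qquad Y = Y_k := \sum_{T \in \cO_k} \eta_T, \qquad G := \sum_{S \ni k} \eta_S , \]
with $\eta_F = 0$ if $\gamma=\infty$. The process $\eta(X_t)$ is not Markov. However, as $x_{F_k} \to \infty$ its transition rates converge to those of the Markov chain $\eta^\star$ on $\ZP^{\cO_k}$ in which
\begin{itemize}
\item outsiders of type $T$ arrive at rate $\lambda_T$;
\item each outsider of type $T \neq F$ acquires, at rate $\mu$, a uniformly chosen piece of $F_k \setminus T$, and is deleted if its new type is not in $\cO_k$;
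\item if $\gamma<\infty$, additional peers of type $F$ appear at rate $U+\mu G$, and each peer of type $F$ leaves at rate $\gamma$.
\end{itemize}
This chain has a unique stationary distribution $\nu_k$, which has all moments (Lemma~\ref{lem:limit}). For $S \ni k$ and $T \in \cT$, let
\[ q(S,T) := \1\{ T \not\subseteq S \text{ or } S=F \} - \1 \{ k \notin T \} \frac{K-|T|}{|S \setminus T|} , \]
the second term being zero when $k \in T$. Define
\begin{align}
\label{eq:c}
c_k(\eta) &:= \rho \Big( U (2G-\eta_F) + \mu \sum_{S \ni k} \sum_{T \in \cO_k} q(S,T) \eta_S \eta_T \Big) ,\\
\label{eq:s}
s_k^2(\eta) &:= \sum_{T \not\ni k} \lambda_T + \rho^2 \Big( \sum_{S \ni k} (K-|S|+\theta)^2 \lambda_S + U + \mu \big( 2G-(1-\theta) \eta_F \big) \Big) .
\end{align}
Write $\bar c_k$ and $\bar s_k^2$ for the means of these functions under $\nu_k$. Then $\bar s_k^2>0$, and we set
\[ \kappa_k := \frac{2 \bar c_k}{\bar s_k^2}, \qquad \kappa := \max \{ \kappa_k : k \text{ critical} \} . \]

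Our first theorem, together with Theorem 1 of \cite{zh}, classifies the model for all values of its parameters.

\begin{theorem}
\label{thm:class}
Suppose that {\rm (B)} holds.
\begin{itemize}
\item[(i)] If $\kappa<-1$, then $X$ is positive-recurrent.
\item[(ii)] If $-1 \leq \kappa \leq 1$, then $X$ is null-recurrent.
\item[(iii)] If $\kappa>1$, then $X$ is transient.
\end{itemize}
In cases (i) and (ii), $X$ enters $\bbX$ almost surely from every initial state.
\end{theorem}

A network that is stable on the boundary has a heavy-tailed population.

\begin{theorem}
\label{thm:moments}
Suppose that {\rm (B)} holds and $\kappa<-1$, and let $\pi$ be the stationary distribution of $X$. For $s>0$, we have $\sum_x \pi(x) N(x)^s<\infty$ if and only if $s<-\kappa-1$.
\end{theorem}

The last theorem gives the rate of growth of an unstable network. We write $\Gamma(\alpha,\beta)$ for the gamma distribution with shape $\alpha$ and scale $\beta$.

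\begin{theorem}
\label{thm:limit}
Suppose that {\rm (B)} holds, that $(\bar c_k,\bar s_k^2)$ takes the same value $(\bar c,\bar s^2)$ for all critical $k$, and that $\kappa>-1$. Then, from every initial state, as $t \to \infty$,
\[ \frac{N_t^2}{t} \longrightarrow \Gamma \Big( \frac{1+\kappa}{2} , \, 2 \bar s^2 \Big) \]
in distribution, with convergence of all moments.
\end{theorem}

\begin{remarks}
(i) Only the first two moments of $\nu_k$ enter into $\kappa_k$. They solve a finite linear system, so the criterion can be evaluated exactly.

(ii) The equality hypothesis in Theorem \ref{thm:limit} holds if the arrival rates are invariant under permutations of the pieces, and also if just one piece is critical. We do not treat the limit law without it.
\end{remarks}

Section \ref{sec:examples} evaluates $\kappa$ for two families of networks and relates our method to earlier work. Section \ref{sec:analysis} constructs the test functions on which the proofs rest, and Section \ref{sec:proofs} deduces the three theorems. One drift estimate is postponed to Appendix \ref{sec:appendix}.

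\section{Examples and remarks on the literature}
\label{sec:examples}

\subsection{The flat network}

Take $K \geq 2$, $U=0$, $\gamma=\infty$, and $\lambda_T=\lambda \1\{|T|=1\}$. Then $\Delta_k=0$ for all $k$. Recall $a_K$ from \eqref{eq:aK}.

\begin{corollary}
\label{cor:flat}
The flat network is positive-recurrent if $\mu/\lambda<a_K$ and null-recurrent if $\mu/\lambda \geq a_K$. In the first case, the stationary population has a finite moment of order $s>0$ if and only if $s<a_K\lambda/\mu-1$; in particular its mean is finite if and only if $\mu/\lambda<a_K/2$. If $\mu/\lambda>a_K$, then in distribution
\[ \frac{N_t^2}{t} \longrightarrow \Gamma \Big( \frac12 - \frac{a_K \lambda}{2\mu} , \, 2 \lambda (K-1)(K+2) \Big) . \]
Moreover, $a_2=0$ and $a_K>0$ for all $K \geq 3$.
\end{corollary}
\begin{proof}
The last sentence follows by direct evaluation for $K \in \{2,3\}$, and from $h_K>2$ for $K \geq 4$. The rest follows from the three theorems once we show that
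\begin{equation}
\label{eq:flat}
\bar s_k^2 = \lambda (K-1)(K+2), \qquad \bar c_k = - \frac{\lambda^2}{\mu} \left( K^3(h_K-2)+3K-2 \right) ,
\end{equation}
for then $\kappa=-a_K\lambda/\mu \leq 0$.

In $\eta^\star$ the outsiders move independently, so under $\nu_k$ the $\eta_T$ are independent Poisson variables. An outsider spends mean time $1/\mu$ with each number of pieces. For $E \subseteq F_k$, put $\omega(E):=\binom{K-1}{|E|}^{-1}$. By symmetry, the Poisson means are
\[ m_{E \cup \{k\}} = \frac{\lambda}{\mu} \omega(E) \quad (E \neq F_k), \qquad m_E = (K-1) \frac{\lambda}{\mu} \omega(E) \quad (E \neq \emptyset, F_k), \]
and $m_\emptyset=0$. In particular $G$ has mean $(K-1)\lambda/\mu$. Hence $\bar s_k^2=(K-1)\lambda+(K-1)^2\lambda+2(K-1)\lambda$, as claimed.

Since $q(S,S)=0$ for every holder type $S \neq F$, we have $\bar c_k=\mu \sum_{S,T} q(S,T) m_S m_T$. Now $\omega/K$ is the law of the random subset of $F_k$ obtained by drawing a uniform number in $[0,1]$ and then including the elements independently with that probability. The intersection of this set with a fixed set of size $j$ has size uniform on $\{0,\ldots,j\}$. So, for $E' \subseteq F_k$ with $|E'|=i$,
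\[ \sum_{E \neq F_k} \omega(E) \1\{E' \not\subseteq E\} = K-\frac{K}{i+1}, \qquad \sum_{E \neq F_k} \omega(E) \frac{K-i}{1+|E \setminus E'|} = K h_{K-i}-1 . \]
The sets $E'$ of each size have total $\omega$-weight one. Summing over $T=E' \cup \{k\}$ and over $T=E'$ gives
\begin{align*}
\frac{\mu}{\lambda^2} \bar c_k
&= \sum_{i=0}^{K-2} \Big( K-\frac{K}{i+1} \Big) + (K-1) \sum_{i=1}^{K-2} \Big( K-\frac{K}{i+1} - K h_{K-i}+1 \Big) \\
&= K ( K^2-K+1-K h_K ) - (K-1) ( K^2 h_K-K^2-2K+2 ) ,
\end{align*}
where we used $\sum_{j=1}^{K-1} h_j=Kh_K-K$. This simplifies to the value in \eqref{eq:flat}.
\end{proof}

The two terms of $q$ describe competing effects. Holders who download from other outsiders finish sooner, and so distribute fewer copies of the rare piece. On the other hand, a holder may give the rare piece to a young peer, who will stay long enough to pass it on. The corollary shows that the second effect is the larger when $K \geq 3$. For $K=2$ neither is present, and $x_{\{1\}}-x_{\{2\}}$ evolves as a martingale.

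\subsection{Peers who arrive with nothing}

Suppose that $\lambda_\emptyset=\lambda>0$ and that all other arrival rates are zero. The case $\gamma=\infty$ is the model of \cite{hz}. Condition (B) reads $U=(1-\theta)\lambda$, and every piece is then critical.

\begin{corollary}
Suppose that $\mu<\gamma$, that all peers arrive empty, and that $U=(1-\theta)\lambda$. For every $K \geq 1$, the network is null-recurrent if $\lambda \leq \gamma-\mu$ and transient if $\lambda>\gamma-\mu$.
\end{corollary}
\begin{proof}
Under $\nu_k$ there are no incomplete holders. If $\gamma=\infty$, this gives $\kappa=0$. Otherwise, $\eta^\star_F$ is a linear birth-and-death chain with immigration. Its stationary law is negative binomial, with mean $m=U/(\gamma-\mu)$ and variance $\rho m$. Since $q(F,T)=0$ for $T \not\ni k$, we find
\[ \bar c_k = \rho \big( Um+\mu(m^2+\rho m) \big) = \rho m (\gamma m+\rho\mu), \qquad \bar s_k^2 = 2 \gamma m \rho^2 (1-\theta+\theta^2) . \]
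Thus $\kappa=(\theta+U/\gamma)/(1-\theta+\theta^2)$. This is positive, and it exceeds $1$ exactly when $U>\gamma(1-\theta)^2$, that is, when $\lambda>\gamma-\mu$.
\end{proof}

\subsection{Walks on half strips}

Lamperti \cite{lamp1,lamp3} classified chains on $\ZP$ whose increments at level $n$ have mean about $c/n$ and second moment about $s^2$, the transitions occurring at $2c/s^2=\pm1$. He obtained their weak limits in \cite{lamp2}. Georgiou and Wade \cite{gw} extended this theory to chains on the product of $\ZP$ with a finite set, with $c$ and $s^2$ replaced by averages over the limiting internal chain. Theorems \ref{thm:class} and \ref{thm:limit} have the same form as their results. Lo and Wade \cite{lw} allowed drifts of order one that average to zero, removing them by a shift of the level that depends on the internal state. We use such a shift too. See \cite{mpw} for an account of this area.

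These theorems do not apply to the network. Its internal state is unbounded, the convergence of the internal rates is not uniform, and $K$ half strips are joined through a region in which no club dominates. We therefore perform the averaging differently. Where \cite{gw} sums a Doob decomposition over excursions of the internal state, we add solutions of Poisson equations to the test function. This device is standard, and is used for half strips by Falin \cite{falin} and in \cite{mpw}. Here the solutions are polynomials, which lets us control the errors until the outsiders form a positive fraction of the population.

From \cite{zh} we take the weights $K-|S|+\theta$, which measure the service that a peer will give before it leaves, and the use of a truncated quadratic in Appendix \ref{sec:appendix}. Other work, such as \cite{nre,oan}, seeks to prevent the formation of a one club by changing the protocol, whereas we keep the protocol fixed.

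\section{Analysis via the limiting internal chain}
\label{sec:analysis}

\subsection{Overview}

Assume (B) from now on. Let $r(x,x')$ denote the rates \eqref{eq:rates}, and let $\cL g(x):=\sum_{x'} r(x,x')(g(x')-g(x))$. The total jump rate is $O(1+N)$, and $N_t-N_0$ is at most the number of arrivals by time $t$. So $X$ does not explode, and for every $g$ of polynomial growth,
\begin{equation}
\label{eq:dynkin}
g(X_t)-\int_0^t \cL g(X_u) \,\ud u \quad \text{is a martingale.}
\end{equation}
We use two standard criteria (see \cite{mt}), in which $V \geq 0$.
\begin{description}
\item[(F1)] If $V \to \infty$ as $N \to \infty$, and $\cL V \leq 0$ outside a finite set, then from any initial state $X$ visits that set at arbitrarily large times, almost surely. By Lemma \ref{lem:class}, $X$ then enters $\bbX$ and is recurrent.
\item[(F2)] If $\cL V \leq -g$ outside a finite set, where $\inf g>0$, then $X$ is positive-recurrent and $g$ is integrable under the stationary distribution.
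\end{description}

We first fix a piece $k$, often omitting it from the notation, and study states near its club. There we attach to a function $f$ of one variable a function of $x$ on which $\cL$ acts approximately as the Bessel-type operator
\[ \cG_k f(w) := \bar c_k \frac{f'(w)}{w} + \frac{\bar s_k^2}{2} f''(w) = \frac{\bar s_k^2}{2} \Big( f''(w)+\kappa_k \frac{f'(w)}{w} \Big) . \]
We then extend these functions to the whole state space.

The letter $C$ denotes a positive constant that may change from line to line. Such constants, and those implicit in $O(\,\cdot\,)$, may depend on the model and on the numbers $A$ and $p$ introduced below. They depend on the further parameter $B$ only when written $C_B$.

\subsection{The limiting chain}

Let $\cA$ be the generator of $\eta^\star$, and define
\[ Z(\eta) := \frac1\mu \sum_{T \in \cO_k, \, T \not\ni k} (K-1-|T|) \eta_T + \frac{\rho}{\mu} \sum_{S \ni k} (K-|S|+\theta) \eta_S . \]
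Every outsider type has a positive coefficient, so $C^{-1} Y \leq Z \leq CY$.

\begin{lemma}
\label{lem:limit}
For each integer $j \geq 1$ there is a constant $C_j$ such that
\begin{equation}
\label{eq:Z}
\cA Z^j \leq C_j - C_j^{-1} (1+Y)^j .
\end{equation}
The chain $\eta^\star$ has a unique stationary distribution $\nu_k$, which has all moments. There are polynomials $u$ and $v$ in $\eta$, of degrees at most $2$ and $1$ respectively, such that
\begin{equation}
\label{eq:poisson}
\cA u = \bar c_k-c_k, \qquad \cA v = \bar s_k^2-s_k^2 .
\end{equation}
\end{lemma}
\begin{proof}
An outsider who lacks $k$ contributes $-1$ to $\cA Z$. A holder contributes $-\rho$ through its own download or departure, and $\rho\theta$ through the complete peers that it creates, so again $-1$ in total. Thus $\cA Z$ equals a constant minus $Y$. The jumps are bounded and their total rate is $O(1+Y)$, so $\cA Z^j=-jZ^{j-1}Y+O((1+Y)^{j-1})$, which gives \eqref{eq:Z}. The empty configuration is accessible from every state of $\eta^\star$. The claims about $\nu_k$ therefore follow from \eqref{eq:Z} and the analogue of (F2).

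The rates of $\eta^\star$ are affine in $\eta$, so $\cA$ preserves the space $\cP_j$ of polynomials of degree at most $j$. Order the types by cardinality. On $\cP_1/\cP_0$ the action of $\cA$ is then triangular, with diagonal entries $-\mu$ for $T \neq F$ and $\mu-\gamma$ for $T=F$. All of these are negative. Modulo $\cP_1$ we have $\cA(\eta_S\eta_T)=\eta_S \cA\eta_T+\eta_T\cA\eta_S$, so the eigenvalues on $\cP_2/\cP_1$ are sums of two of these entries. Hence $\cA$ is invertible on $\cP_1/\cP_0$ and on $\cP_2/\cP_0$. This solves \eqref{eq:poisson} up to additive constants on the right-hand sides. Integration against $\nu_k$ shows that those constants are zero.
\end{proof}

\subsection{Increment moment estimates}

The level that we use is the population, less the number of peers whom the present holders will eventually remove:
\[ W = W_k := N-\rho \sum_{S \ni k} (K+1-|S|) x_S . \]
Note that $N-\rho K Y \leq W \leq N$.

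\begin{lemma}
\label{lem:increments}
Let $N \geq 1$. The total jump rate at $x$ is $O(1+Y)$. For each fixed polynomial $P$ in $\eta$ of degree $j$,
\begin{equation}
\label{eq:compare}
\cL P = \cA P + O \big( (1+Y)^{j+1}/N \big) .
\end{equation}
Moreover,
\begin{align}
\label{eq:drift}
\cL W &= \Delta_k+\frac{c_k(\eta)}{N} , \\
\label{eq:variance}
\sum_{x'} r(x,x') (W(x')-W(x))^2 &= s_k^2(\eta)+O \big( (1+Y)^2/N \big) .
\end{align}
\end{lemma}
\begin{proof}
Transfers to an outsider from another outsider or from the seed have total rate at most $(\mu Y^2+UY)/N$. Two other kinds of transfer are possible. Each incomplete outsider receives a piece from the club at rate $\mu(1-Y/N)$, and the club receives piece $k$ at rate $(U+\mu G)(1-Y/N)$. So the total rate is $O(1+Y)$, and the rates differ in total by $O((1+Y)^2/N)$ from their limits as $x_{F_k} \to \infty$. Since the increments of $P$ are $O((1+Y)^{j-1})$, we obtain \eqref{eq:compare}.

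The non-zero increments of $W$ are as follows.
\begin{center}
\begin{tabular}{ll}
arrival of type $T \not\ni k$ & $+1$ \\
arrival of type $S \ni k$ & $-\rho(K-|S|+\theta)$ \\
a peer of type $T \not\ni k$ receives piece $k$ & $-\rho(K-|T|)$ \\
a holder receives a piece & $+\rho$ \\
a peer of type $F$ leaves (if $\gamma<\infty$) & $+\rho\theta$
\end{tabular}
\end{center}
Summing their squares against the limiting rates gives \eqref{eq:s}, and hence \eqref{eq:variance}.

For \eqref{eq:drift} we use the exact rates. The first two lines of the table contribute $\Delta_k+\rho U$. The third contributes
\[ -\rho U \frac{N-G}{N} - \frac{\rho\mu}{N} \sum_{S \ni k} \sum_{T \not\ni k} \frac{K-|T|}{|S \setminus T|} x_S x_T . \]
Since $\theta\gamma x_F=(\mu/N) \sum_T x_F x_T$ when $\gamma<\infty$, the last two lines contribute
\[ \rho U \frac{G-x_F}{N} + \frac{\rho\mu}{N} \sum_{S \ni k} \sum_{T \in \cT} \1\{ T \not\subseteq S \text{ or } S=F \} \, x_S x_T . \]
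Add these expressions. The terms with $T=F_k$ cancel, because $q(S,F_k)=0$ for every $S \ni k$, and what remains is \eqref{eq:drift}.
\end{proof}

\subsection{Averaging near a club}

Fix $A \geq 1$. Call a pair of functions $(f,b)$ on $[1,\infty)$ \emph{admissible} if $f$ is $C^3$, $b$ is positive and $C^1$, and
\[ |f^{(j)}(w)| \leq A w^{3-j} b(w) \quad (j=1,2,3), \qquad |b'(w)| \leq A \, b(w)/w . \]
For such a pair, with $u$ and $v$ as in \eqref{eq:poisson}, define
\[ \Phi_k := f(W)+\frac{f'(N)}{N} u(\eta)+\frac{f''(N)}{2} v(\eta), \qquad \Psi_k := b(N) Z(\eta)^3 . \]
The terms in $u$ and $v$ carry out the averaging, and $\Psi_k$ will absorb the errors. We work in the cone
\[ \cD_k := \{ x : Y_k \leq \eps N \}, \]
where $\eps \leq 1/(4\rho K)$ is chosen in the next lemma. Distinct cones meet only in the empty state, and $3N/4 \leq W \leq N$ in $\cD_k$.

\begin{lemma}
\label{lem:local}
There are $\eps>0$ and $n_0, B_0, C<\infty$, depending only on $A$ and the model, such that for every admissible pair, every $k$, every $B \geq B_0$ and every $x \in \cD_k$ with $N \geq n_0$,
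\begin{align}
\label{eq:upper}
\cL(\Phi_k+B\Psi_k) &\leq \Delta_k f'(W)+\cG_k f(N)+b(N) (CB-Y^3) ,\\
\label{eq:lower}
\cL(\Phi_k-B\Psi_k) &\geq \Delta_k f'(W)+\cG_k f(N)-CB \, b(N) .
\end{align}
Also, for such $x$,
\begin{equation}
\label{eq:size}
|\Phi_k-f(N)| \leq C N^2 b(N) (1+Y), \qquad C^{-1} b(N) Y^3 \leq \Psi_k \leq C \, b(N) Y^3 .
\end{equation}
\end{lemma}
\begin{proof}
Write $b=b(N)$. For $w \in [N/2,2N]$ we have $b(w) \leq 2^A b$, so $f^{(j)}(w)=O(N^{3-j} b)$. When $N$ is large, the values of $W$ and $N$ at $x$ and at its neighbours lie in this interval. As $W-N=O(Y)$ and $Y \leq N$, the bounds \eqref{eq:size} follow.

By Taylor's formula and Lemma \ref{lem:increments},
\[ \cL f(W) = f'(W) \Big( \Delta_k+\frac{c_k(\eta)}{N} \Big)+\frac{f''(W)}{2} s_k^2(\eta)+O \big( b(1+Y)^2 \big) . \]
Here $f'(W)-f'(N)=O(NbY)$ and $f''(W)-f''(N)=O(bY)$, while $c_k(\eta)=O((1+Y)^2)$ and $s_k^2(\eta)=O(1+Y)$. Hence
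\[ \cL f(W) = \Delta_k f'(W)+\frac{f'(N)}{N} c_k(\eta)+\frac{f''(N)}{2} s_k^2(\eta)+O \big( b(1+Y)^3 \big) . \]
For any functions $a$ and $P$ of the state,
\begin{equation}
\label{eq:product}
\cL(aP)(x) = a(x) \cL P(x)+\sum_{x'} r(x,x') (a(x')-a(x)) P(x') .
\end{equation}
Both $f'(N)/N$ and $f''(N)$ are $O(Nb)$, with increments $O(b)$. So \eqref{eq:product} and \eqref{eq:compare} give
\[ \cL \Big( \frac{f'(N)}{N} u+\frac{f''(N)}{2} v \Big) = \frac{f'(N)}{N} \cA u+\frac{f''(N)}{2} \cA v+O \big( b(1+Y)^3 \big) . \]
Adding the two estimates and using \eqref{eq:poisson}, we get
\begin{equation}
\label{eq:Phi}
\cL \Phi_k = \Delta_k f'(W)+\cG_k f(N)+O \big( b(1+Y)^3 \big) .
\end{equation}
Similarly, since the increments of $b(N)$ are $O(b/N)$,
\[ \cL \Psi_k = b \, \cA Z^3+O \big( b(1+Y)^4/N \big) . \]
The implicit constants so far are uniform over $\eps \leq 1/(4\rho K)$. If $N \geq 1/\eps$ then $(1+Y)/N \leq 2\eps$. By \eqref{eq:Z}, we may therefore fix $\eps$ so small that
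\[ \cL \Psi_k \leq b \, \big( C-C^{-1}(1+Y)^3 \big) . \]
For $B$ large, this and \eqref{eq:Phi} yield \eqref{eq:upper} and \eqref{eq:lower}.
\end{proof}

\subsection{Test functions on the whole space}

Away from the clubs, the amount of unfinished work falls at a positive rate. The next lemma, proved in Appendix \ref{sec:appendix}, makes this precise. Let
\[ M := \sum_{T \in \cT} (K+1-|T|) x_T, \qquad D := N-\max_{T \neq F} x_T . \]

\begin{lemma}
\label{lem:outer}
The total jump rate at $x$ is $O(1+D)$. There are a bounded function $g_0 \geq 0$ and constants $\delta_0>0$ and $D_0<\infty$ such that $\tM:=M+g_0$ satisfies
\[ \cL \tM \leq -\delta_0 (1+D) \]
whenever $N$ is sufficiently large and $\min_k Y_k \geq D_0$.
\end{lemma}

We join this function to those of Lemma \ref{lem:local} by taking a minimum. We repeatedly use the fact that if $g_1 \leq g_2$ at the neighbours of $x$, with equality at $x$, then $\cL g_1(x) \leq \cL g_2(x)$.

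\begin{lemma}
\label{lem:super}
Let $f(w)=w^p$ with $p \geq 2$, or let $f(w)=\log w-w^{-1/2}$ and $p=0$. For every sufficiently large $B$ there is a function $V \geq 0$ of polynomial growth, with $V \to \infty$ as $N \to \infty$, such that every $x$ outside a finite set satisfies one of the following.
\begin{itemize}
\item[(a)] $\cL V \leq -C^{-1} N^{p-1}$.
\item[(b)] For some critical $k$, we have $x \in \cD_k$ and $\cL V \leq \cG_k f(N)+N^{p-3}(C_B-Y_k^3)$.
\end{itemize}
If $p \geq 2$, then also $V \geq (1-CB^{-1/2}) N^p$ outside a finite set.
\end{lemma}
\begin{proof}
Take $b(w)=w^{p-3}$. The pair $(f,b)$ is admissible for some $A=A(p)$, and $f'(w) \geq C^{-1} w^{p-1}$. For large $N$, define
\[ V := \begin{cases} \min \{ f(\tM), \, \Phi_k+B\Psi_k \} & \text{on } \cD_k, \ k \in F, \\ f(\tM) & \text{elsewhere,} \end{cases} \]
and put $V=0$ on the remaining finite set. In the rest of the proof $N$ is large, in a way that may depend on $B$.

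Since $N \leq \tM \leq CN$, we have $0 \leq f(\tM)-f(N) \leq CN^p$. By \eqref{eq:size}, in $\cD_k$ we have $|\Phi_k-f(N)| \leq CN^p$, and $\Psi_k \geq C^{-1} N^p$ if $Y_k \geq \eps N/2$. So for $B$ large,
\begin{equation}
\label{eq:edge}
V=f(\tM) \quad \text{if } \eps N/2 \leq Y_k \leq \eps N .
\end{equation}
If instead $Y_k<D_0$, then $\tM \geq 2x_{F_k} \geq 2(N-D_0)$, so that $f(\tM)-f(N) \geq C^{-1}N^p$. In that case \eqref{eq:size} also gives $\Phi_k+B\Psi_k-f(N) \leq C_B N^{p-1}$. Thus
\begin{equation}
\label{eq:core}
V<f(\tM) \quad \text{if } Y_k<D_0 .
\end{equation}

Suppose that $V=f(\tM)$ at $x$. By \eqref{eq:core}, Lemma \ref{lem:outer} applies. As $V \leq f(\tM)$ at the neighbours of $x$, and $\tM$ has bounded increments,
\[ \cL V \leq \cL f(\tM) \leq -\delta_0 f'(\tM)(1+D)+O \big( N^{p-2}(1+D) \big) , \]
which gives (a). Suppose next that $V<f(\tM)$ at $x$. By \eqref{eq:edge}, $Y_k<\eps N/2$ for some $k$, so all neighbours of $x$ lie in $\cD_k$. Hence $\cL V \leq \cL(\Phi_k+B\Psi_k)$. Now \eqref{eq:upper} gives (b) if $\Delta_k=0$. It gives (a) if $\Delta_k<0$, because $\cG_k f(N)=O(N^{p-2})$.

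Finally, with $y=Y_k/N$, \eqref{eq:size} shows that in $\cD_k$
\[ \Phi_k+B\Psi_k \geq f(N)+N^p \big( C^{-1}By^3-Cy-C/N \big) \geq f(N)-CB^{-1/2}N^p . \]
Since also $f(\tM) \geq f(N)$, the remaining assertions follow.
\end{proof}

Bounds in the other direction need only one club.

\begin{lemma}
\label{lem:sub}
Let $k$ be critical and $p \geq 2$. Suppose that $(f,w^{p-3})$ is admissible and $|f(w)| \leq w^p$. Let $V_k^- := (\Phi_k-B\Psi_k)^+$ on $\cD_k \cap \{N \geq n_0\}$, and $V_k^-:=0$ elsewhere. There are $B_1$ and $n_1$, depending only on $A$, $p$ and the model, such that for $B \geq B_1$,
\[ \cL V_k^- \geq \cG_k f(N)-CBN^{p-3} \quad \text{whenever } V_k^->0 \text{ and } N \geq n_1 . \]
At states where $V_k^-=0$, we have $\cL V_k^- \geq 0$.
\end{lemma}
\begin{proof}
By \eqref{eq:size}, $\Phi_k \leq CN^p$ in the cone, and $\Psi_k \geq C^{-1}N^p$ if $Y_k \geq \eps N/2$. So for $B$ large, $V_k^->0$ implies $Y_k<\eps N/2$. If also $N$ is large, then $V_k^- \geq \Phi_k-B\Psi_k$ at every neighbour of $x$, with equality at $x$. Now apply \eqref{eq:lower}. The last claim holds because $V_k^- \geq 0$.
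\end{proof}

\section{Proofs of main results}
\label{sec:proofs}

\subsection{Recurrence classification and stationary moments}

For every real $p$,
\begin{equation}
\label{eq:power}
\cG_k w^p = \tfrac12 \bar s_k^2 \, p (p-1+\kappa_k) w^{p-2} .
\end{equation}
We first prove the negative statement that underlies both null-recurrence and the divergence of moments.

\begin{lemma}
\label{lem:infinite}
Let $s \geq \max\{0,-\kappa-1\}$. Then $X$ has no stationary distribution $\pi$ on $\bbX$ with $\sum_x \pi(x) N(x)^s<\infty$.
\end{lemma}
\begin{proof}
Choose a critical $k$ with $\kappa_k=\kappa$. Let $p=s+2$ and $f(w)=w^p-w^{p-1/2}$. Since $p-1+\kappa \geq 0$, \eqref{eq:power} shows that $\cG_k f(w)/w^{p-3} \to \infty$ as $w \to \infty$. Indeed, if $p-1+\kappa>0$ then $\cG_k f$ is positive of order $w^{p-2}$, and otherwise it is a positive multiple of $w^{p-5/2}$.

Let $\zeta : [0,\infty) \to [0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set $f_n(w):=f(w)\zeta(w/n)$. The functions $f$ and $f_n$, $n \geq 1$, satisfy the hypotheses of Lemma \ref{lem:sub} with a common value of $A$. Fix $B \geq B_1$, and let $V^-$ and $V^{-}_{(n)}$ be the functions that the lemma associates with $f$ and $f_n$. They agree on $\{N \leq n\}$, and $V^-_{(n)}$ vanishes on $\{N \geq 4n\}$.

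Choose $n_2 \geq \max\{n_1,N(x^*)\}$ such that the lower bound in Lemma \ref{lem:sub} for $f$ is non-negative when $N \geq n_2$. Let $m$ be the maximum of $V^-$ over $\{N \leq n_2\}$. For $n>n_2$, put
\[ g := (V^- -m)^+, \qquad g_n := (V^-_{(n)}-m)^+ . \]
Where $g_n=0$ we have $\cL g_n \geq 0$. Where $g_n>0$ we have $N>n_2$ and $\cL g_n \geq \cL V^-_{(n)}$. Now $\cG_k f_n=\cG_k f$ on $[1,n]$, and $|\cG_k f_n(w)| \leq Cw^s$ for all $w \geq 1$. Hence, at every state,
\begin{equation}
\label{eq:gn}
\cL g_n \geq -C_B N^s \1\{N>n\} .
\end{equation}
We have $g(x^*)=0$, whereas $g(x^*+je_{F_k}) \to \infty$ as $j \to \infty$, by \eqref{eq:size}. By Lemma \ref{lem:class}, there is therefore a state $x_1 \in \bbX$ with $g(x_1)=0$ and $\cL g(x_1)>0$. For large $n$, $\cL g_n(x_1)=\cL g(x_1)$.

Suppose that $\pi$ is stationary on $\bbX$, so that $\pi(x_1)>0$. As $g_n$ has finite support, $\sum_x \pi(x) \cL g_n(x)=0$. Then \eqref{eq:gn} gives, for all large $n$,
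\[ 0<\pi(x_1) \cL g(x_1) \leq C_B \sum_{x : N(x)>n} \pi(x) N(x)^s . \]
This is impossible if the series converges.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:class} and \ref{thm:moments}]
Suppose that $\kappa \leq 1$, and take $f(w)=\log w-w^{-1/2}$. For every critical $k$,
\[ \cG_k f(w) = \frac{\bar s_k^2}{2} \Big( (\kappa_k-1) w^{-2}+\Big( \frac{\kappa_k}{2}-\frac34 \Big) w^{-5/2} \Big) \leq -\frac{\bar s_k^2}{8} w^{-5/2} . \]
So the function $V$ of Lemma \ref{lem:super}, with $p=0$, has $\cL V \leq 0$ outside a finite set. By (F1), $X$ enters $\bbX$ almost surely and is recurrent. If also $\kappa \geq -1$, then Lemma \ref{lem:infinite} with $s=0$ shows that $X$ is null-recurrent.

Suppose that $\kappa<-1$. Let $0 \leq s<-\kappa-1$, and take $f(w)=w^p$ with $p=s+2$. Then $p-1+\kappa_k<0$ for every critical $k$. By \eqref{eq:power} and Lemma \ref{lem:super}, $\cL V \leq -C^{-1}(1+N)^s$ outside a finite set. By (F2), $X$ is positive-recurrent and $N^s$ is $\pi$-integrable. For $s \geq -\kappa-1$ it is not integrable, by Lemma \ref{lem:infinite}.

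Finally, suppose that $\kappa_k>1$ for some critical $k$. Choose $0<a<\min\{1,\kappa_k-1\}$, and take $f(w)=w^{-a}$ and $b(w)=w^{-3}$. This pair is admissible for some $A$. Put $V:=\Phi_k+B_0\Psi_k$. By \eqref{eq:power}, $\cG_k f$ is a negative multiple of $w^{-2-a}$. Since $a<1$, \eqref{eq:upper} gives $\cL V \leq 0$ in $\cD_k$ for large $N$. From its definition,
\[ \Phi_k = W^{-a}+O \big( N^{-a-2}(1+Y)^2 \big) . \]
As $W \leq N$, there is $\delta \in (0,\eps)$ such that $\Phi_k \geq N^{-a}/2$ when $Y \leq \delta N$ and $N$ is large.

Let $\cR:=\{Y \leq \delta N/2, \ N \geq n\}$, where $n>N(x^*)$ is large and fixed. Then $V$, stopped when $X$ leaves $\cR$, is a non-negative supermartingale. On leaving $\cR$, either $N=n-1$, in which case $V \geq n^{-a}/2$, or $Y>\delta N/2$, in which case $V \geq B_0 \Psi_k \geq C^{-1}\delta^3$. So the exit value of $V$ is bounded below by a positive constant. But $V(x^*+je_{F_k}) \to 0$ as $j \to \infty$. By optional stopping, for large $j$ the chain started from $x^*+je_{F_k}$ has positive probability of never leaving $\cR$, and hence of never visiting $x^*$. This starting state lies in $\bbX$, so $X$ is transient.
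\end{proof}

\subsection{Convergence in distribution}

As in \cite{lamp2}, we identify the limit through its moments. Lemmas \ref{lem:super} and \ref{lem:sub} give matching bounds as $B \to \infty$.

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Let $m_0:=1$, and let $m_p:=\bar s^2 (p-1+\kappa) m_{p-2}$ for even $p \geq 2$. Then $m_{2j}$ is the $j$th moment of $\Gamma((1+\kappa)/2,2\bar s^2)$, and this law is determined by its moments. So it is enough to prove that
\begin{equation}
\label{eq:moments}
\lim_{t \to \infty} t^{-p/2} \, \Exp N_t^p = m_p \quad \text{for all even } p \geq 0 .
\end{equation}
We use induction, the case $p=0$ being trivial. Let $p \geq 2$ be even, and take $f(w)=w^p$. For critical $k$ we have $\cG_k f(w)=\beta_p w^{p-2}$, where $\beta_p:=\frac12 \bar s^2 p(p-1+\kappa)>0$. The inductive hypothesis gives
\begin{equation}
\label{eq:main-term}
\beta_p \int_0^t \Exp N_u^{p-2} \,\ud u \sim m_p t^{p/2} .
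\end{equation}
By Theorem \ref{thm:class}, $X$ is null-recurrent or transient. Hence
\begin{equation}
\label{eq:null}
\int_0^t \Pr[N_u \leq L] \,\ud u = o(t) \quad \text{for each fixed } L .
\end{equation}
Separating the events $\{N_u \leq L\}$ and $\{N_u>L\}$, and then letting $L \to \infty$, we deduce from \eqref{eq:main-term} and \eqref{eq:null} that
\begin{equation}
\label{eq:error-term}
\int_0^t \Exp (1+N_u)^{p-3} \,\ud u = o(t^{p/2}) .
\end{equation}

Let $V$ be as in Lemma \ref{lem:super}. At every state, $\cL V \leq \beta_p N^{p-2}+C_B(1+N)^{p-3}$. So \eqref{eq:dynkin}, \eqref{eq:main-term} and \eqref{eq:error-term} show that $\limsup t^{-p/2} \Exp V(X_t) \leq m_p$. Since $V \geq (1-CB^{-1/2})N^p$ outside a finite set, and $B$ is arbitrarily large, we obtain the upper bound in \eqref{eq:moments}.

For the lower bound, we first show that little time is spent away from the critical clubs. For $\delta \in (0,\eps)$, let $\cE_\delta$ be the set of states with $Y_k \leq \delta N$ for some critical $k$. In case (b) of Lemma \ref{lem:super}, a state outside $\cE_\delta$ has $N^{p-3}Y_k^3 \geq \delta^3N^p$. Thus, for some $c_\delta>0$ and at every state,
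\[ \cL V \leq C_B (1+N)^{p-2}-c_\delta N^{p-1} \1\{x \notin \cE_\delta\} . \]
As $V \geq 0$, it follows from \eqref{eq:dynkin} and \eqref{eq:main-term} that $\int_0^t \Exp [ N_u^{p-1} \1\{X_u \notin \cE_\delta\} ] \,\ud u=O(t^{p/2})$. Separating small and large values of $N_u$ again, and using \eqref{eq:null}, we get
\begin{equation}
\label{eq:off-core}
\int_0^t \Exp \big[ N_u^{p-2} \1\{X_u \notin \cE_\delta\} \big] \,\ud u = o(t^{p/2}) .
\end{equation}

Now let $V^-$ be the sum, over critical $k$, of the functions $V_k^-$ of Lemma \ref{lem:sub}. These have disjoint supports. With $y=Y_k/N$, \eqref{eq:size} gives, in $\cD_k$ and for $N \geq n_0$,
\[ 1-C/N-Cy-CBy^3 \leq N^{-p} (\Phi_k-B\Psi_k) \leq 1+C/N+Cy-C^{-1}By^3 . \]
The right-hand inequality shows that $V^- \leq (1+CB^{-1/2})N^p$ outside a finite set. The left-hand inequality provides $\delta=\delta(B)>0$ such that $V^->0$ at all but finitely many states of $\cE_\delta$. So by Lemma \ref{lem:sub}, at every state,
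\[ \cL V^- \geq \beta_p N^{p-2} \1\{x \in \cE_\delta\}-C_B (1+N)^{p-3} . \]
Combining this with \eqref{eq:dynkin}, \eqref{eq:main-term}, \eqref{eq:error-term} and \eqref{eq:off-core} gives
\[ (1+CB^{-1/2}) \liminf_{t \to \infty} t^{-p/2} \, \Exp N_t^p \geq \liminf_{t \to \infty} t^{-p/2} \, \Exp V^-(X_t) \geq m_p . \]
Letting $B \to \infty$ completes the induction.
\end{proof}

\appendix

\section{Proof of the drift estimate away from the clubs}
\label{sec:appendix}

\begin{proof}[Proof of Lemma \ref{lem:outer}]
A transfer between peers involves two distinct types, at least one of which is not the most numerous incomplete type. Such transfers therefore have total rate at most $2\mu D$. Since $x_F \leq D$, the total jump rate is $O(1+D)$.

Conversely, between two distinct types a transfer is possible in at least one direction. So the total rate of transfers is at least
\[ \frac{\mu}{2N} \Big( N^2-\sum_T x_T^2 \Big) \geq \frac{\mu}{2} \Big( N-\max_T x_T \Big) . \]
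This equals $\mu D/2$ unless the maximum is attained only at $F$. In that case departures occur at rate $\gamma x_F \geq 2^{-K}\gamma D$. An arrival increases $M$ by at most $K+1$, and every other transition decreases it by at least $1$. Hence there are $C_0, \delta_0>0$ such that
\begin{equation}
\label{eq:M}
\cL M \leq C_0-4\delta_0(1+D) .
\end{equation}
Put $D_0:=C_0/\delta_0$. The remaining difficulty lies in states where nearly all peers have one type $T$ with $|T| \leq K-2$. For each such $T$, define
\[ J_T := \sum_{S \not\subseteq T} x_S, \qquad R_T := \sum_{S \not\subseteq T} (K-|S|+\theta) x_S , \]
so that $C^{-1}J_T \leq R_T \leq (K+1)J_T$.

Peers of type $T$ receive pieces at total rate $(x_T/N)(U+\mu J_T)$, and each such transfer increases $R_T$ by at least $1$. Transfers to proper subsets of $T$ do not decrease $R_T$. An incomplete peer counted in $J_T$ receives pieces at rate at most $\mu+U/N$, each decreasing $R_T$ by $1$. A complete peer decreases $R_T$ at mean rate $\gamma\theta=\mu$. If $x_T \geq N/2$, then $x_T=N-D$, and so
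\begin{equation}
\label{eq:R}
\cL R_T \geq \ell-\frac{(\mu D+U) J_T}{N}, \qquad \ell := \min_{|T'| \leq K-2} \Big( \frac U2+\sum_{S \not\subseteq T'} (K-|S|+\theta) \lambda_S \Big) .
\end{equation}
By \eqref{eq:enter}, $\ell>0$. (If $K=1$ there are no such types, and we take $\ell=1$.)

Let $\chi : [0,1] \to [0,1]$ be Lipschitz, equal to $0$ on $[0,1/2]$ and to $1$ on $[3/4,1]$. For $\beta>0$ and $L>0$ to be chosen, let $\varphi(z):=\frac{\beta}{2} ((L-z)^+)^2$, and set
\[ g_0(x) := \sum_{|T| \leq K-2} \chi(x_T/N) \, \varphi(R_T) , \]
with $g_0=0$ at the empty state. This function is bounded and non-negative. The derivative $\varphi'(z)=-\beta(L-z)^+$ has Lipschitz constant $\beta$, so
\[ \cL \varphi(R_T) \leq -\beta (L-R_T)^+ \cL R_T+C\beta(1+D) , \]
where $C$ does not depend on $\beta$ or $L$. We have $J_T \leq CL$ when $R_T<L$, and the increments of $\chi(x_T/N)$ are $O(1/N)$. Also, at most one of the numbers $\chi(x_T/N)$ is non-zero. So \eqref{eq:product} and \eqref{eq:R} give
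\[ \cL g_0 \leq -\beta\ell \sum_{|T| \leq K-2} \chi(x_T/N) (L-R_T)^+ + C\beta(1+D)+C_{\beta,L} \frac{1+D}{N} , \]
for a constant $C_{\beta,L}$ depending on $\beta$ and $L$. Choose $\beta$ so that $C\beta \leq \delta_0$, and then set $L:=(K+1)D_0+C_0/(\beta\ell)$. With \eqref{eq:M}, we obtain for all large $N$ that
\[ \cL \tM \leq C_0-2\delta_0(1+D)-\beta\ell \sum_{|T| \leq K-2} \chi(x_T/N) (L-R_T)^+ . \]
If $D \geq D_0$, the right-hand side is at most $-\delta_0(1+D)$. If $D<D_0 \leq \min_k Y_k$, then the most numerous incomplete type $T$ is not one of the $F_k$, so $|T| \leq K-2$. For large $N$ we then have $\chi(x_T/N)=1$ and $R_T \leq (K+1)D_0$. By the choice of $L$, the last term is at most $-C_0$, and the same bound follows.
\end{proof}

\end{document}
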